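\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cho}{\mathcal{C}}
\newcommand{\Wmax}{\overline{W}}
\newcommand{\Wmin}{\underline{W}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Bipolar capacities:\\ rigidity and sharp stability of the Choquet integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Choquet integral w.r.t.\ a bipolar capacity may depend on how ties are
broken. Grabisch and Labreuche proved that it is unambiguous exactly when a
system of linear equations holds, and that it then reduces to the integral
w.r.t.\ a bi-capacity. We show that this bi-capacity always belongs to Cumulative
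Prospect Theory (CPT), and we extend the theorem to all bipolar capacities by
sharp inequalities. The distance to the CPT model never exceeds the ambiguity. If
there are $n$ criteria and the largest error in the equations is $\delta$, the
largest possible ambiguity is exactly
$\delta+2(\lfloor n/2\rfloor-1)\min(\delta,1)$. For $k$-additive bipolar
capacities with $k$ fixed, the optimal stability constant has order
$(\log n)^{2\lfloor (k-1)/2\rfloor}$. We also determine it for all $k$ and $n$, up
to a factor exponential in $k$ when $k\leq\lceil\log_2n\rceil+1$, and exactly
otherwise.
\end{abstract}

\section{Introduction}
When alternatives are scored on a scale with a neutral level, each of them has
criteria in its favour and criteria against it. Two extensions of capacities deal
with this situation. A \emph{bi-capacity} \cite{GL1,GL2} gives a single value
$v(A,B)$ to a set $A$ of favourable criteria facing a set $B$ of unfavourable
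ones. A \emph{bipolar capacity}, due to Greco \emph{et al.} \cite{GMS}, gives two
values: the weight $\zeta^+(A,B)$ of $A$ when opposed by $B$, and the weight
$\zeta^-(A,B)$ of $B$ when opposed by $A$. Both are meant to go beyond the CPT
model \cite{TK}, where the two sides do not interact.

The Choquet integral w.r.t.\ $\zeta$, in the form studied in
\cite[Section 3.2]{GL2}, requires sorting the scores by absolute value, and its
value can depend on the order chosen among ties. Grabisch and Labreuche
\cite[Theorem 2]{GL2} proved that this never happens if and only if
\begin{equation}
\label{eq:GL}
\zeta^+(A,B)-\zeta^-(\emptyset,B)=\zeta^+(A,\emptyset)-\zeta^-(A,B)
\quad\text{for all disjoint }A,B,
\end{equation}
and that one then obtains the Choquet integral w.r.t.\ a bi-capacity.

\medskip

This theorem leaves two questions open. The first is which bi-capacities are
obtained. A short argument shows that only those of the CPT type are, and that no
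other strictly monotone way of combining the positive and negative parts of the
integral does better (Theorem~\ref{th:rigid}). Hence (\ref{eq:GL}) fails as soon as
the two sides interact.

The second question, which is our main concern, is what remains of the theorem
when (\ref{eq:GL}) fails. Let $\delta$ be the largest error in (\ref{eq:GL}), and
$\omega$ the largest change of the integral that a different order among ties can
produce, for $n$ scores in $[-1,1]$. We prove the following.
\begin{itemize}
\item The distances from the integral to the class of bi-capacity integrals and to
the class of CPT models both lie between $\omega/2$ and $\omega$. These constants
are optimal (Theorem~\ref{th:dist}).
\item We have $\delta\leq\omega\leq\delta+2(\lfloor n/2\rfloor-1)\min(\delta,1)$,
and the upper bound is attained for every $n$ and every possible $\delta$
(Theorem~\ref{th:exact}).
\item For $k$-additive $\zeta$, the best constant $\Lambda$ in
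$\omega\leq\Lambda\delta$ is $1$ for $k=2$, of order $\log^2n$ for $k=3,4$, of
order $\log^4n$ for $k=5,6$, and so on. It equals $2\lfloor n/2\rfloor-1$ once
$k\geq\lceil\log_2 n\rceil+2$. In the whole intermediate range we determine it up
to a factor exponential in $k$ (Theorem~\ref{th:kadd}).
\item If the axioms are weakened so that all normalized bi-capacities do occur,
the distance to bi-capacity integrals still lies between $\omega/2$ and $\omega$,
and the optimal order of $\Lambda$ becomes $(\log n)^{k-1}$
(Theorem~\ref{th:weak}).
\end{itemize}
The theorem of Grabisch and Labreuche is the case $\delta=0$.

We know of no earlier sharpening of that theorem. Later works such as
\cite{GL3,GR} extend or characterize the integral w.r.t.\ bi-capacities. Corrente
\emph{et al.} \cite{CFG} use bipolar capacities, notably 2-additive ones, but
integrate w.r.t.\ the bi-capacity $\zeta^+-\zeta^-$. This is a different
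functional, for which ties are harmless.

Our treatment of the $k$-additive case borrows from the Rademacher--Menshov
theorem and from the study of the main triangle projection \cite{KP}: dyadic
blocks give upper bounds, and the Hilbert matrix gives lower bounds. Powers of
$\log n$ arise from triangular truncation of polynomials in \cite{DS,Mar}, and a
parity effect similar to ours is known for $k$-wise independent bits \cite{PYY}.

\medskip

Section~\ref{sec:prel} collects the definitions. General bipolar capacities are
treated in Section~\ref{sec:amb}, $k$-additive ones in Section~\ref{sec:kadd}, and
the weakened axioms in Section~\ref{sec:weak}.

\medskip

The set of criteria is $N:=\{1,\ldots,n\}$ with $n\geq2$, and we put
\[
m:=\lfloor n/2\rfloor,\qquad L:=\lceil\log_2n\rceil .
\]
We write $[P]$ for $1$ if the statement $P$ is true and $0$ otherwise. Small sets
are written without braces, e.g., $12$ for $\{1,2\}$.

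\section{Preliminaries}
\label{sec:prel}

\subsection{Bi-capacities}
Let $\Q(N)$ be the set of pairs of disjoint subsets of $N$, ordered by
$(A,B)\sqsubseteq(A',B')$ iff $A\subseteq A'$ and $B\supseteq B'$. A
\emph{bi-capacity} is an isotone function $v:\Q(N)\to\mathbb{R}$ with
$v(\emptyset,\emptyset)=0$. It is \emph{normalized} if
$v(N,\emptyset)=1=-v(\emptyset,N)$. The Choquet integral of an act
$f\in\mathbb{R}^N$ w.r.t.\ $v$ is
\[
\cho_v(f):=\int_0^\infty v(\{i\mid f_i>t\},\{i\mid f_i<-t\})\,dt .
\]
If $v(A,B)=\nu_+(A)-\nu_-(B)$ for two capacities $\nu_+,\nu_-$, then $v$ is \emph{of
the CPT type}, and $\cho_v$ is the CPT model.

A function on $\Q(N)$ is (at most) \emph{$k$-additive} if it is a sum of functions
each depending only on $(A\cap S,B\cap S)$ for some $S$ with $|S|\leq k$. This is
equivalent to the definition in \cite{GL1,GL2}, namely that the M\"obius transform
vanishes when $|B|<n-k$. Indeed, the $3^{|S|}$ functions
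$x\mapsto[x\sqsupseteq(A,B)]$ with $B\supseteq N\setminus S$ form a basis of the
functions depending only on $S$.

\subsection{Bipolar capacities and their integral}
A \emph{bipolar capacity} is a pair $\zeta=(\zeta^+,\zeta^-)$ of functions from
$\Q(N)$ to $[0,1]$, with $\zeta^+$ isotone, $\zeta^-$ antitone, and
\begin{equation}
\label{eq:bound}
\zeta^+(\emptyset,B)=\zeta^-(A,\emptyset)=0\quad(A,B\subseteq N),\qquad
\zeta^+(N,\emptyset)=\zeta^-(\emptyset,N)=1 .
\end{equation}
It is $k$-additive if $\zeta^+$ and $\zeta^-$ are.

Call a permutation $\sigma$ \emph{admissible} for $f$ if
$|f_{\sigma(1)}|\leq\cdots\leq|f_{\sigma(n)}|$. Let $A_i^+$ and $A_i^-$ be the
subsets of $\{\sigma(i),\ldots,\sigma(n)\}$ on which $f$ is positive and negative
respectively. With $f^\pm:=\max(\pm f,0)$ and $f_{\sigma(0)}:=0$, the integral
considered in \cite[Theorem 2]{GL2} is
\[
\cho_\sigma(f):=\cho^+_\sigma(f)-\cho^-_\sigma(f),\qquad
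\cho^\pm_\sigma(f):=\sum_{i=1}^n\big(f^\pm_{\sigma(i)}-f^\pm_{\sigma(i-1)}\big)
\zeta^\pm(A_i^+,A_i^-).
\]
The convention for zero components is immaterial, as they only occur in terms with
a zero coefficient. We call $f$ \emph{generic} if its nonzero components have
distinct absolute values. In this case $\cho_\sigma(f)$ does not depend on $\sigma$.

To $\zeta$ we attach the capacities $\nu_+(A):=\zeta^+(A,\emptyset)$ and
$\nu_-(B):=\zeta^-(\emptyset,B)$, the normalized bi-capacity
$v_0(A,B):=\nu_+(A)-\nu_-(B)$, and the functions
\[
h^+(A,B):=\nu_+(A)-\zeta^+(A,B),\quad h^-(A,B):=\nu_-(B)-\zeta^-(A,B),\quad
h:=h^++h^- .
\]
Both $h^+$ and $h^-$ vanish when $A$ or $B$ is empty. Moreover $h^+$ is
nondecreasing in $B$ and $h^-$ is nondecreasing in $A$, so that $0\leq h^\pm\leq1$.
They are $k$-additive if $\zeta$ is. Equation (\ref{eq:GL}) says that $h=0$.

\begin{definition}
The \emph{defect} and the \emph{ambiguity} of $\zeta$, and its \emph{distance} to a
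bi-capacity $v$, are
\[
\delta:=\max_{\Q(N)}|h|,\qquad
\omega:=\sup_{f,\sigma,\tau}|\cho_\sigma(f)-\cho_\tau(f)|,\qquad
\dist(\zeta,v):=\sup_{f,\sigma}|\cho_\sigma(f)-\cho_v(f)|,
\]
where $f\in[-1,1]^N$ and $\sigma,\tau$ are admissible for $f$. We denote by $D$ the
infimum of $\dist(\zeta,v)$ over all bi-capacities $v$.
\end{definition}

\subsection{Two inequalities from analysis}
By Markov's inequality, a real polynomial $\varphi$ of degree at most $k$ which maps
$[0,1]$ into an interval of length $\eta$ satisfies $|\varphi'(0)|\leq k^2\eta$.

For $2\leq p<\infty$, the discrete Hilbert transform
$(Ta)_j:=\sum_{i\neq j}a_i/(j-i)$ is bounded on $\ell^p(\mathbb{Z})$ by a theorem of
M.~Riesz. Its norm is $\pi\cot(\pi/(2p))$ \cite{BK}, whence
\begin{equation}
\label{eq:riesz}
\|Ta\|_p\leq 2p\,\|a\|_p .
\end{equation}

\section{The ambiguity of the Choquet integral}
\label{sec:amb}

\subsection{Expression with chains}
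A \emph{chain} to $x\in\Q(N)$ is a sequence $\gamma=(x_0,\ldots,x_s)$ in $\Q(N)$ from
$x_0=(\emptyset,\emptyset)$ to $x_s=x$, in which each step adds one criterion, either
to the first set (a \emph{positive} step) or to the second (a \emph{negative}
step). We write $\sum_+\Delta g$ and $\sum_-\Delta g$ for the sums of
$g(x_t)-g(x_{t-1})$ over the positive and the negative steps. The \emph{value} of
$\gamma$ is
\[
W(\gamma):=\sum\nolimits_+\Delta\zeta^+-\sum\nolimits_-\Delta\zeta^- .
\]
Let $\Wmax(x)$ and $\Wmin(x)$ be the largest and the smallest value of a chain to $x$.

\begin{lemma}
\label{lem:chain}
For any bi-capacity $v$,
\[
\omega=\max_x\big(\Wmax(x)-\Wmin(x)\big),\qquad
\dist(\zeta,v)=\max_x\max\big(\Wmax(x)-v(x),\,v(x)-\Wmin(x)\big).
\]
Restricting $f$ to generic acts does not change $\dist(\zeta,v)$.
\end{lemma}
\begin{proof}
Add the criteria with $f_i\neq0$ in the order $\sigma(n),\sigma(n-1),\ldots$, each
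according to the sign of $f_i$. This gives a chain $(x_0,\ldots,x_s)$, with initial
parts $\gamma_t:=(x_0,\ldots,x_t)$. Let $\beta_1\geq\cdots\geq\beta_s$ be the
corresponding absolute values, and $\beta_{s+1}:=0$. By summation by parts,
$\cho^\pm_\sigma(f)$ is the sum of $\beta_t(\zeta^\pm(x_t)-\zeta^\pm(x_{t-1}))$ over
the steps of sign $\pm$. A second summation by parts, and the definition of
$\cho_v$, give
\begin{equation}
\label{eq:layer}
\cho_\sigma(f)=\sum_{t=1}^s(\beta_t-\beta_{t+1})W(\gamma_t),\qquad
\cho_v(f)=\sum_{t=1}^s(\beta_t-\beta_{t+1})v(x_t).
\end{equation}
The weights are nonnegative with sum at most $1$, and $x_t$ does not depend on
$\sigma$ when its weight is positive. This proves ``$\leq$'' in both formulas.

Conversely, every chain $\gamma$ to $(A,B)$ comes from a permutation admissible for
$f=1_A-1_B$, and then $\cho_\sigma(f)=W(\gamma)$. The same chain comes from generic
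acts in $[-1,1]^N$ tending to $f$, whose integrals tend to $W(\gamma)$ by
(\ref{eq:layer}).
\end{proof}

By the last assertion, no rule for breaking ties can reduce the distance to a
bi-capacity.

Let us put $V^+(\gamma):=\sum_-\Delta h^+$ and $V^-(\gamma):=\sum_+\Delta h^-$. These
are the total decrease of $\zeta^+$ on negative steps and of $\zeta^-$ on positive
steps, and all their terms are nonnegative. Telescoping gives, for any chain
$\gamma$ to $x$,
\begin{align}
W(\gamma)&=\zeta^+(x)-\zeta^-(x)+V^+(\gamma)-V^-(\gamma)\label{eq:V}\\
&=v_0(x)-h^+(x)+\sum\nolimits_-\Delta h .\label{eq:h}
\end{align}
In particular, for $x=(A,B)$,
\begin{equation}
\label{eq:two}
W(\gamma)=\begin{cases}
v_0(x)+h^-(x),&\text{if all of $A$ is added first,}\\
v_0(x)-h^+(x),&\text{if all of $B$ is added first.}
\end{cases}
\end{equation}

\subsection{Reduction to the CPT model}
We begin with the unambiguous case. The equivalence of (i) with (\ref{eq:GL}) is
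due to Grabisch and Labreuche. What we add rests on the nonnegativity of $h^+$ and
$h^-$.

\begin{theorem}
\label{th:rigid}
For a bipolar capacity $\zeta$, the following are equivalent.
\begin{itemize}
\item[(i)] $\omega=0$.
\item[(ii)] For some $\Phi:\mathbb{R}^2\to\mathbb{R}$, strictly increasing in its
first argument and strictly decreasing in the second,
$\Phi(\cho^+_\sigma(f),\cho^-_\sigma(f))$ is independent of $\sigma$ for each
$f\in\{-1,1\}^N$.
\item[(iii)] Equation (\ref{eq:GL}) holds for the pairs $(A,N\setminus A)$.
\item[(iv)] $\zeta(A,B)=(\nu_+(A),\nu_-(B))$ for all $(A,B)\in\Q(N)$.
\end{itemize}
In this case the integral is the CPT model $\cho_{v_0}$.
\end{theorem}
\begin{proof}
To get (ii) from (i), take the difference for $\Phi$. Assume (ii), and let
$B=N\setminus A$, $x=(A,B)$, $f=1_A-1_B$. The two orders in (\ref{eq:two}) give the
extreme members of
\[
\Phi\big(\nu_+(A),\nu_-(B)-h^-(x)\big)\geq\Phi\big(\nu_+(A),\nu_-(B)\big)
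\geq\Phi\big(\nu_+(A)-h^+(x),\nu_-(B)\big).
\]
They are equal, so $h^+(x)=h^-(x)=0$, which gives (iii). Under (iii), any
$(A,B)\in\Q(N)$ satisfies $0\leq h^+(A,B)\leq h^+(A,N\setminus A)=0$ and
$0\leq h^-(A,B)\leq h^-(N\setminus B,B)=0$, which is (iv). Under (iv), all chains to
$x$ have value $v_0(x)$ by (\ref{eq:h}), and (\ref{eq:layer}) gives
$\cho_\sigma=\cho_{v_0}$.
\end{proof}

It is suggested at the end of \cite[Section 3.2]{GL2} to keep the pair
$(\cho^+_\sigma,\cho^-_\sigma)$ instead of its difference. By the theorem, this pair
too is unambiguous only in the CPT case.

We now make no assumption on $\zeta$.

\begin{theorem}
\label{th:dist}
For any bipolar capacity,
\begin{equation}
\label{eq:dist}
\frac{\omega}{2}\;\leq\;D=\frac12\max_{x\sqsubseteq y}\big(\Wmax(x)-\Wmin(y)\big)
\;\leq\;\dist(\zeta,v_0)\;\leq\;\omega .
\end{equation}
One can have $\dist(\zeta,v_0)=\omega/2>0$ for every $n\geq2$, and $D=\omega>0$ for
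every $n\geq5$.
\end{theorem}
\begin{proof}
By (\ref{eq:two}), $\Wmin\leq v_0\leq\Wmax$, so Lemma~\ref{lem:chain} gives
$D\leq\dist(\zeta,v_0)\leq\omega$. Let $E$ be the maximum in (\ref{eq:dist}). Taking
$x=y$ shows that $E\geq\omega$. If $\dist(\zeta,v)=\eta$ and $x\sqsubseteq y$, then
\[
\Wmax(x)-\eta\leq v(x)\leq v(y)\leq\Wmin(y)+\eta,
\]
whence $D\geq E/2$.

For the converse we use the midrange construction, familiar in isotone
approximation. The functions $v^*(z):=\max_{x\sqsubseteq z}\Wmax(x)$ and
$v_*(z):=\min_{y\sqsupseteq z}\Wmin(y)$ are isotone. They vanish at
$(\emptyset,\emptyset)$, because chains to $(\emptyset,B)$ have value $-\nu_-(B)\leq0$
and chains to $(A,\emptyset)$ have value $\nu_+(A)\geq0$. Since
$v_*\leq\Wmin\leq\Wmax\leq v^*\leq v_*+E$, the bi-capacity $(v^*+v_*)/2$ is at
distance at most $E/2$. The two examples below prove the last assertion.
\end{proof}

\begin{example}
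\label{ex:two}
Take $\zeta^+(A,B)=[1\in A][2\notin B]$ and $\zeta^-(A,B)=[2\in B][1\notin A]$. If
$1\in A$ and $2\in B$, then $v_0(A,B)=0$, while a chain to $(A,B)$ has value $1$ or
$-1$ according to whether $1$ comes before or after $2$. All other chains have value
$v_0$. Hence $\omega=2$ and $\dist(\zeta,v_0)=1$.
\end{example}

\begin{example}
For $n\geq5$, take
\[
\zeta^+(A,B)=[2\in A\text{ or }(1\in A\text{ and }3\notin B)],\quad
\zeta^-(A,B)=[5\in B\text{ or }(4\in B\text{ and }3\notin A)].
\]
Only the step adding $3$ can contribute to $V^+$ or $V^-$, and its sign is fixed by
the end of the chain. So $\omega\leq1$ by (\ref{eq:V}). Consider
$x=(12,345)\sqsubseteq y=(123,45)$. A chain to $x$ through $(1,\emptyset)$ and $(1,3)$
has value $1$, and a chain to $y$ through $(\emptyset,4)$ and $(3,4)$ has value $-1$.
Hence $D=\omega=1$. Here no bi-capacity is closer to $\zeta$ than the CPT model.
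\end{example}

\subsection{The exact bound in terms of the defect}
By Theorem~\ref{th:dist}, it remains to compare $\omega$ with the defect $\delta$,
which lies in $[0,2]$.

\begin{theorem}
\label{th:exact}
For any bipolar capacity,
\[
\delta\leq\omega\leq\delta+2(m-1)\min(\delta,1).
\]
For every $n\geq2$ and every $\delta\in[0,2]$, the upper bound is attained by a bipolar
capacity with defect $\delta$.
\end{theorem}
\begin{proof}
The lower bound follows from (\ref{eq:two}). Put $\mu:=\min(\delta,1)$, so that
$0\leq h^\pm\leq\mu$, and let $x=(A,B)$. If $A$ or $B$ is empty, all chains to $x$ have
the same value. Replacing $\zeta^\pm(A,B)$ by $\zeta^\mp(B,A)$ exchanges the two kinds
of steps and changes the sign of $W$. We may therefore suppose $1\leq b:=|B|\leq m$.

In a chain to $x$, let $y$ be the pair reached by the last negative step. Then
\[
0\leq V^+\leq(b-1)\mu+h^+(y).
\]
The positive steps form $b+1$ runs, possibly empty. The first run contributes $0$ to
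$V^-$, the last one contributes $h^-(x)-h^-(y)$, and each of the others contributes
between $0$ and $\mu$. As $h^-(y)\geq0$ and $h(y)\leq\delta$, we get
\[
-(b-1)\mu\;\leq\;V^+-V^-+h^-(x)\;\leq\;(b-1)\mu+\delta .
\]
The upper bound follows from (\ref{eq:V}) and Lemma~\ref{lem:chain}.

\medskip

Let now $\delta\in[0,2]$ be given and $\mu:=\min(\delta,1)$, so that
$0\leq\delta-\mu\leq\mu$. Choose distinct criteria $a_1,\ldots,a_m,b_1,\ldots,b_m$, and
for $1\leq t\leq m$ put
\begin{align*}
P_t&:=\{(A,B)\in\Q(N)\mid A\subseteq\{a_1,\ldots,a_t\},\ B\supseteq\{b_1,\ldots,b_t\}\},\\
R_t&:=\{(A,B)\in\Q(N)\mid A\supseteq\{a_t,\ldots,a_m\},\ B\subseteq\{b_t,\ldots,b_m\}\}.
\end{align*}
Each $P_t$ is a downset and each $R_t$ an upset. Hence
$g^+:=\mu1_{P_1\cup\cdots\cup P_m}$ is antitone,
$g^-:=\max\big((\delta-\mu)1_{R_1},\,\mu1_{R_2\cup\cdots\cup R_m}\big)$ is isotone, and
\[
\zeta^+:=[a_1\in A](1-g^+),\qquad\zeta^-:=[b_m\in B](1-g^-)
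\]
define a bipolar capacity, with $h^+=[a_1\in A]g^+$ and $h^-=[b_m\in B]g^-$. On each
$P_t$ we have $b_1\in B$, hence $g^-\leq\delta-\mu$. Thus $h\leq\delta$ everywhere, with
equality at $x:=(\{a_1,\ldots,a_m\},\{b_1,\ldots,b_m\})$.

Let $\gamma$ be the chain to $x$ in the order $a_1,b_1,\ldots,a_m,b_m$, and $\gamma'$ the
chain in the reverse order. Along $\gamma$, each negative step raises $h^+$ from $0$ to
$\mu$, and $h^-$ vanishes until the last step, which is negative. So $V^+(\gamma)=m\mu$
and $V^-(\gamma)=0$. Along $\gamma'$, the step adding $a_t$ raises $h^-$ from $0$ to $\mu$
if $t\geq2$, and from $0$ to $\delta-\mu$ if $t=1$, while $V^+(\gamma')=0$. By
(\ref{eq:V}), $W(\gamma)-W(\gamma')=\delta+2(m-1)\mu$.
\end{proof}

The dependence on $n$ disappears when the integral respects dominance.

\begin{proposition}
If the integral is nondecreasing on generic acts, then $\omega=\delta$.
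\end{proposition}
\begin{proof}
Let $\gamma$ be a chain to $x=(A,B)$, and $f$ a generic act producing $\gamma$, with
nonzero absolute values in $(1-2\epsilon,1-\epsilon)$. Let $f'$ be generic with the same
signs, and with absolute values in $(1-\epsilon,1)$ on $A$ and in
$(1-3\epsilon,1-2\epsilon)$ on $B$. Then $f\leq f'$. Letting $\epsilon\to0$ gives
$W(\gamma)\leq v_0(x)+h^-(x)$, by (\ref{eq:layer}) and (\ref{eq:two}). Symmetrically,
$W(\gamma)\geq v_0(x)-h^+(x)$. Hence $\Wmax-\Wmin=h$.
\end{proof}

\section{The case of $k$-additive bipolar capacities}
\label{sec:kadd}
Applications usually limit the order of interaction. For $k\geq2$, let $\Lambda(n,k)$ be
the smallest constant such that
\[
\omega\leq\Lambda(n,k)\,\delta
\]
for all $k$-additive bipolar capacities on $N$. Since Example~\ref{ex:two} is 2-additive
and $\delta\leq\omega$, Theorem~\ref{th:exact} gives $1\leq\Lambda(n,k)\leq2m-1$. By
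Theorem~\ref{th:dist}, $\Lambda(n,k)$ is also, within a factor $2$, the best constant for
the distance to bi-capacities and to the CPT model.

\begin{theorem}
\label{th:kadd}
Put $r:=\lfloor(k-1)/2\rfloor$.
\begin{itemize}
\item[(i)] $\Lambda(n,2)=1$.
\item[(ii)] If $3\leq k\leq L+1$, then
\[
\Big(\frac{L}{12k}\Big)^{2r}\leq\Lambda(n,k)\leq 8k^2\,7^{2r}\binom{L+2r}{2r}
\leq\Big(\frac{1000L}{k}\Big)^{2r}.
\]
\item[(iii)] For all $k\geq3$, $\Lambda(n,k)\geq2\min(m,2^{k-3})-1$. In particular,
$\Lambda(n,k)=2m-1$ if $k\geq L+2$.
\end{itemize}
\end{theorem}

\subsection{Upper bounds}
We need two lemmas on real multilinear polynomials in variables $z_0,\ldots,z_{s-1}$. The
first is known (see \cite{FHKL}), and we recall its short proof.

\begin{lemma}
\label{lem:markov}
If $p$ has degree at most $k$ and maps $\{0,1\}^s$ into an interval of length $\eta$, then
$\sum_j|\partial_jp(z)|\leq2k^2\eta$ for all $z\in\{0,1\}^s$.
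\end{lemma}
\begin{proof}
By multilinearity, $p$ maps $[0,1]^s$ into the same interval. For a set $J$ of indices,
apply Markov's inequality to $t\mapsto p\big(z+t\sum_{j\in J}(1-2z_j)e_j\big)$, where the
$e_j$ are the unit vectors. It gives $|\sum_{j\in J}(1-2z_j)\partial_jp(z)|\leq k^2\eta$.
Take for $J$ the indices of the positive terms, then those of the negative terms.
\end{proof}

The second lemma is the main step. It bounds a sum in which each polynomial is evaluated
at a different point of a chain. Let $y^j\in\{0,1\}^s$ be given by $y^j_i:=[i<j]$.

\begin{lemma}
\label{lem:main}
Let $s\leq2^L$, and let $q_0,\ldots,q_{s-1}$ have degree at most $d$ and satisfy
$\sum_j|q_j(z)|\leq1$ on $\{0,1\}^s$. Then
\[
\sum_j|q_j(y^j)|\leq7^d\binom{L+d}{d}.
\]
\end{lemma}
\begin{proof}
We first pass to complex arguments, by the classical Bernstein--Walsh device:
\begin{equation}
\label{eq:disc}
\sum_j|q_j(z)|\leq7^d\qquad\text{if }z\in\mathbb{C}^s\text{ and }\max_i|z_i|\leq1 .
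\end{equation}
The hypothesis extends to $[0,1]^s$ by convexity in each variable. The real-linear map
$w\mapsto7w+\bar w/7$ of $\mathbb{C}$ multiplies moduli by at least $6$. So we can write
$z_i=\frac12+7w_i+\bar w_i/7$ with $|w_i|\leq\frac14$. For numbers $\xi_j$ of modulus $1$,
\[
F(\lambda):=\lambda^d\sum_j\xi_j\,q_j\Big(\big(\tfrac12+w_i\lambda^{-1}+\bar w_i\lambda\big)_i\Big)
\]
is a polynomial in $\lambda$. If $|\lambda|=1$, the argument of $q_j$ lies in $[0,1]^s$, so
$|F(\lambda)|\leq1$. By the maximum principle $|F(1/7)|\leq1$, and a suitable choice of the
$\xi_j$ gives (\ref{eq:disc}).

\medskip

Write each index $j$ with $L$ binary digits $j_1\ldots j_L$, the most significant first. If
$j_\ell=1$, let $I_\ell(j)$ be the block of indices beginning with $j_1\ldots j_{\ell-1}0$.
These blocks partition $\{i\mid i<j\}$. Now $q_j(y^j)$ is the sum of the coefficients in
$q_j$ of the monomials $\prod_{i\in S}z_i$ with $S\subseteq\{i\mid i<j\}$. We sort these
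monomials by the number of variables they take from each block.

For a vector $\alpha=(\alpha_1,\ldots,\alpha_L)$ of nonnegative integers with sum at most
$d$, put
\[
K_\alpha:=\{\ell\mid\alpha_\ell>0\},\qquad
J_\alpha:=\{j\mid j_\ell=1\text{ for all }\ell\in K_\alpha\}.
\]
For $j\in J_\alpha$, let $c_j(\alpha)$ be the sum of the coefficients in $q_j$ of the
monomials having exactly $\alpha_\ell$ variables in $I_\ell(j)$ for each $\ell\in K_\alpha$,
and no other variable. Then
\[
q_j(y^j)=\sum_{\alpha\,:\,j\in J_\alpha}c_j(\alpha).
\]
There are $\binom{L+d}{d}$ vectors $\alpha$, so it suffices to prove that
$\sum_{j\in J_\alpha}|c_j(\alpha)|\leq7^d$ for each of them.

\medskip

Fix $\alpha$. To every binary word $u$ of length less than $L$, attach a random variable
$\theta_u$ uniform on the unit circle, all these variables being independent. Define a
random vector $Z$ as follows. If $i\in J_\alpha$, put $Z_i:=0$. Otherwise, take the smallest
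$\ell\in K_\alpha$ with $i_\ell=0$, and put $Z_i:=\theta_{i_1\ldots i_{\ell-1}}$.

Let $j\in J_\alpha$ and $\ell\in K_\alpha$. An index which receives the variable
$\theta_{j_1\ldots j_{\ell-1}}$ begins with $j_1\ldots j_{\ell-1}0$, so it lies in
$I_\ell(j)$. Conversely, every index of $I_\ell(j)$ receives this variable, because its
digits at the earlier levels of $K_\alpha$ are those of $j$, hence equal to $1$. Therefore,
when $q_j(Z)$ is expanded as a polynomial in the $\theta_u$, the coefficient of
\[
\prod_{\ell\in K_\alpha}\theta_{j_1\ldots j_{\ell-1}}^{\,\alpha_\ell}
\]
is exactly $c_j(\alpha)$. Distinct monomials in the $\theta_u$ are orthogonal and have
modulus $1$, so $|c_j(\alpha)|\leq\mathbb{E}|q_j(Z)|$. Since $Z$ does not depend on $j$, we
can sum over $j\in J_\alpha$ and conclude by (\ref{eq:disc}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kadd}, part (i) and upper bounds in (ii)]
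Let $\gamma$ be a chain to $x$ with $s$ steps. Number its criteria $0,\ldots,s-1$ in the
order in which they are added, and call each positive or negative like its step. A vector
$z\in\{0,1\}^s$ encodes the pair obtained from $x$ by keeping the criteria with $z_i=1$. A
$k$-additive function then becomes a multilinear polynomial $p$ of degree at most $k$. Its
increment at the step adding $j$ is $\partial_jp(y^j)$.

Suppose $k=2$. Since $h$ vanishes when $A$ or $B$ is empty, its polynomial contains only
monomials $z_iz_j$ with $i$ positive and $j$ negative. Their coefficients are values of $h$,
hence nonnegative, and add up to $h(x)$. Now $\sum_-\Delta h$ is the sum of those with $i<j$,
so it lies in $[0,h(x)]$. By (\ref{eq:h}), $\omega\leq\delta$, which proves (i).

Suppose $k\geq3$, and let $p$ be the polynomial of $h^+$, with values in $[0,\delta]$. Put
$q_j:=0$ for positive $j$, and
\[
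q_j(z):=\partial_jp(z)+(\partial_jp)(\mathbf{1}-z)\qquad\text{for negative }j .
\]
If $k-1$ is odd, the terms of degree $k-1$ cancel. So $q_j$ has degree at most $2r$ in all
cases. For negative $j$ we have $\partial_jp\geq0$ on $\{0,1\}^s$, since $h^+$ is
nondecreasing in $B$, and thus $\partial_jp\leq q_j$ there. Lemma~\ref{lem:markov} gives
$\sum_j|q_j|\leq4k^2\delta$ on $\{0,1\}^s$. By Lemma~\ref{lem:main},
\[
0\leq V^+(\gamma)\leq\sum_jq_j(y^j)\leq4k^2\,7^{2r}\binom{L+2r}{2r}\delta .
\]
The same holds for $V^-(\gamma)$, and (\ref{eq:V}) gives the first upper bound in (ii).
Finally, $k/2\leq2r\leq L$ implies
\[
\binom{L+2r}{2r}\leq\Big(\frac{e(L+2r)}{2r}\Big)^{2r}\leq\Big(\frac{4eL}{k}\Big)^{2r},
\]
while $8k^2\leq32(r+1)^2\leq12^{2r}$ and $12\cdot7\cdot4e<1000$.
\end{proof}

\subsection{Lower bounds}
Our examples are perturbations of the arithmetic mean. Let $g^+,g^-$ be $k$-additive
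functions vanishing when $A$ or $B$ is empty, with $g^+$ nondecreasing in $B$ and $g^-$
nondecreasing in $A$. Take $\epsilon>0$ so small that adding one criterion to $A$ changes
$\epsilon g^+$ by at most $1/n$, and adding one to $B$ changes $\epsilon g^-$ by at most
$1/n$. Then
\begin{equation}
\label{eq:pert}
\zeta^+:=\frac{|A|}{n}-\epsilon g^+,\qquad\zeta^-:=\frac{|B|}{n}-\epsilon g^-
\end{equation}
have the required monotonicity and satisfy (\ref{eq:bound}), hence take their values in
$[0,1]$. They form a $k$-additive bipolar capacity with $h^\pm=\epsilon g^\pm$. As before,
$a_1,\ldots,a_m,b_1,\ldots,b_m$ are distinct criteria.

\begin{proof}[Proof of Theorem~\ref{th:kadd}, lower bound in (ii)]
For $n\leq3$ the bound is less than $1$, so we suppose $m\geq2$. With $d:=2r$, put
\begin{equation}
\label{eq:hilb}
u_j(A):=\sum_{i\neq j}\frac{[a_i\in A]}{j-i},\qquad
g^+(A,B):=\sum_{j=1}^m[b_j\in B]\,u_j(A)^d,\qquad g^-:=0 .
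\end{equation}
The function $g^+$ is $k$-additive because $d+1\leq k$, and nondecreasing in $B$ because $d$
is even. By H\"older's inequality and (\ref{eq:riesz}) with $p=k$,
\[
\Big(\frac1m\sum_{j=1}^m|u_j(A)|^d\Big)^{1/d}\leq
\Big(\frac1m\sum_{j=1}^m|u_j(A)|^k\Big)^{1/k}\leq2k .
\]
Let $H_t:=1+\frac12+\cdots+\frac1t$, with $H_0:=0$. For the order $a_1,b_1,\ldots,a_m,b_m$ we
have $\sum_-\Delta h=\epsilon\sum_{t=1}^mH_{t-1}^d$. If all the $b_t$ come first, then
$\sum_-\Delta h=0$. Using (\ref{eq:h}), Jensen's inequality and
$\sum_{t=1}^mH_{t-1}=m(H_m-1)$, we obtain
\begin{equation}
\label{eq:low}
\delta\leq\epsilon m(2k)^d,\qquad\omega\geq\epsilon m(H_m-1)^d .
\end{equation}
With $\ell:=\lfloor\log_2m\rfloor\geq1$, we have $H_m-1\geq\ell/2$ and
$L\leq\ell+2\leq3\ell$. So $H_m-1\geq L/6$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kadd}, part (iii)]
Let $q:=\min(m,2^{k-3})$. Binary search, with at most $k-3$ questions of the form
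``$a_i\in A$?'', defines for every $A$ an index $t(A)\in\{1,\ldots,q\}$ such that
$t(\{a_1,\ldots,a_j\})=j$ for $1\leq j\leq q$. Define $t'(B)$ likewise, with
$t'(\{b_j,\ldots,b_q\})=j$. In (\ref{eq:pert}), take
\[
g^+:=[a_1\in A][b_1\in B][b_{t(A)}\in B],\qquad
g^-:=[b_q\in B][b_1\notin B][a_{t'(B)}\in A].
\]
Summing over the possible sequences of answers shows that these functions are $k$-additive.
Their supports are disjoint, so $\delta=\epsilon$.

In the order $a_1,b_1,\ldots,a_q,b_q$, each negative step raises $g^+$ from $0$ to $1$, and
$g^-$ stays at $0$. In the reverse order, the steps adding $a_q,\ldots,a_2$ raise $g^-$ from
$0$ to $1$, and $V^+=0$. By (\ref{eq:V}), $\omega\geq(2q-1)\epsilon$. Lastly, $k\geq L+2$
implies $q=m$.
\end{proof}

The logarithmic loss in (ii) persists until the distance to bi-capacities is of constant
order.

\begin{corollary}
Fix $k\geq3$, and let $D_k(n,\eta)$ be the supremum of $D$ over the $k$-additive bipolar
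capacities with defect at most $\eta$. There are $c_k,C_k>0$ such that, for all $n\geq4$ and
$\eta>0$,
\[
c_k\min(1,\eta L^{2r})\leq D_k(n,\eta)\leq C_k\,\eta L^{2r}.
\]
In particular, $D_k(n,\eta_n)\to0$ if and only if $\eta_n(\log n)^{2r}\to0$.
\end{corollary}
\begin{proof}
The upper bound follows from Theorems~\ref{th:dist} and \ref{th:kadd}. In (\ref{eq:hilb}) we
have $|u_j|\leq H_m$, so adding $a_i$ to $A$ changes $g^+$ by at most
$\sum_{j\neq i}dH_m^{d-1}/|j-i|\leq2dH_m^d$. We may thus take
\[
\epsilon:=\min\Big(\frac1{2dnH_m^d},\ \frac{\eta}{m(2k)^d}\Big).
\]
As $m/n\geq1/3$ and $1-1/H_m\geq1/3$, (\ref{eq:low}) gives $\delta\leq\eta$ and
$\omega\geq\min\big(3^{-d}/(6d),\,\eta(L/(12k))^d\big)$. It remains to use $D\geq\omega/2$.
\end{proof}

\section{The case of weak bipolar capacities}
\label{sec:weak}
The reduction to the CPT model is caused by the requirement that opponents can only lower
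the weight of a coalition. Let us remove it. A \emph{weak bipolar capacity} is a pair of
real functions on $\Q(N)$ satisfying (\ref{eq:bound}), with $\zeta^+$ nondecreasing in $A$
and $\zeta^-$ nondecreasing in $B$. We keep the definitions of $\delta$, $\omega$ and $D$, and
write $\Lambda'(n,k)$ for the analogue of $\Lambda(n,k)$.

\begin{theorem}
\label{th:weak}
\begin{itemize}
\item[(i)] Any weak bipolar capacity satisfies $\delta\leq\omega\leq2n\delta$ and
$\omega/2\leq D\leq\omega$.
\item[(ii)] The unambiguous integrals w.r.t.\ weak bipolar capacities are exactly the Choquet
integrals w.r.t.\ normalized bi-capacities.
\item[(iii)] If $2\leq k\leq L+1$, then
\[
\Big(\frac{L}{12k}\Big)^{k-1}\leq\Lambda'(n,k)\leq\Big(\frac{2500L}{k}\Big)^{k-1}.
\]
If $k\geq L+2$, then $2m-1\leq\Lambda'(n,k)\leq2n$.
\end{itemize}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:chain} and Eqs.~(\ref{eq:V})--(\ref{eq:two}) use only (\ref{eq:bound}). The
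formula for $D$ in (\ref{eq:dist}) uses in addition only $\nu_\pm\geq0$. All of them remain
valid.

(i) We get $\delta\leq\omega\leq2D$ as before. By symmetry it suffices to consider chains with
at most $m$ negative steps. For these, $|\sum_-\Delta h|\leq2m\delta$, so $\omega\leq2n\delta$
by (\ref{eq:h}). Let now $x=(A,B)\sqsubseteq y=(A',B')$, and $z:=(A,B')$. A chain to $z$ extends
to $x$ by negative steps, which do not raise its value, and to $y$ by positive steps, which do
not lower it. Hence $\Wmin(x)\leq\Wmax(y)$, so that $\Wmax(x)-\Wmin(y)\leq2\omega$ and
$D\leq\omega$.

(ii) If $\omega=0$, then (\ref{eq:GL}) holds. The common value $v(A,B)$ of its two sides is the
value of every chain to $(A,B)$. The left side is nondecreasing in $A$ and the right side is
nonincreasing in $B$, so $v$ is a normalized bi-capacity, and $\cho_\sigma=\cho_v$. Conversely,
let $v$ be a normalized bi-capacity. The formulas
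\[
\zeta^+(A,B):=v(A,B)-v(\emptyset,B),\qquad\zeta^-(A,B):=v(A,\emptyset)-v(A,B),
\]
taken from the proof of \cite[Theorem 2]{GL2}, define a weak bipolar capacity for which both
sides of (\ref{eq:GL}) equal $v$.

(iii) Let $2\leq k\leq L+1$ and $d:=k-1$. Given a chain, let $p$ be the polynomial of $h$, with
values in $[-\delta,\delta]$. Lemma~\ref{lem:markov}, followed by Lemma~\ref{lem:main} applied to
the $\partial_jp$, gives
\[
\Big|\sum\nolimits_-\Delta h\Big|\leq4k^2\,7^d\binom{L+d}{d}\delta .
\]
By (\ref{eq:h}), $\omega$ is at most twice the right side. The upper bound follows, since
$k/2\leq d\leq L$, $8k^2\leq32^d$ and $32\cdot7\cdot4e<2500$. For the lower bound, which is
trivial if $n\leq3$, use (\ref{eq:pert}) and (\ref{eq:hilb}) with $d=k-1$. The parity of $d$
served only to make $g^+$ nondecreasing in $B$, which is no longer required, and (\ref{eq:low})
is unchanged. The case $k\geq L+2$ follows from (i) and Theorem~\ref{th:kadd}.
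\end{proof}

For fixed $k$, the monotonicity of $\zeta^+$ in $B$ and of $\zeta^-$ in $A$ therefore saves a
factor of order $\log n$ when $k$ is even, and only a bounded factor when $k$ is odd. The
numerical constants in Theorems~\ref{th:kadd}(ii) and \ref{th:weak}(iii) have not been optimized,
and we do not determine the leading constant of $\Lambda(n,k)$ for fixed $k\geq3$.

\end{document}
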